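# Stackelberg vs. Nash in Security Games: A Short Proof of Interchangeability, Equivalence, and Uniqueness

Claude

*Autonomous unpublished manuscript*

## Abstract

A defender in a security game may not know whether the attacker observes her randomized strategy. Korzhyk, Yin, Kiekintveld, Conitzer, and Tambe (2011) proved that she often does not need to know. Her Nash strategies are exactly her minimax strategies, the Nash equilibria are interchangeable, and, if schedules are closed under taking subsets, each of her Stackelberg strategies is a Nash strategy. We give a shorter proof of this theorem under the same hypotheses. It rests on one observation: if a target is a best response to some defender strategy, then every minimax strategy covers that target at least as much as that strategy does. The Nash claims and the Stackelberg claim then take one paragraph each. The only other ingredient is the existence of an equilibrium, which we prove by elementary calculus. The uniqueness results of Korzhyk et al. follow as well.

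## 1. Introduction

Security games (Kiekintveld et al., 2009) model a defender who assigns scarce resources to targets and an attacker who strikes one target. If the attacker learns the defender's mixed strategy before acting, the usual solution concept is Strong Stackelberg Equilibrium (SSE). If he does not, it is Nash Equilibrium (NE). In general games, the two concepts can give the defender incompatible advice. The following theorem reconciles them in security games, which need not be zero-sum.

**Main Theorem** (Korzhyk et al., 2011, Theorems 3.4–3.6 and 3.8, and Corollary 3.9). *In every security game, the defender's NE strategies are exactly her minimax strategies, and the Nash equilibria are interchangeable and all give the attacker his minimax value. If subsets of schedules are schedules, then every SSE strategy of the defender is a minimax strategy, and hence an NE strategy.*

The original proof has two separate parts. The Nash part builds a zero-sum game and a bijection that reweights the attacker's strategies. It verifies that the bijection preserves equilibria in both directions, and then transfers the minimax and interchange theorems for zero-sum games. The Stackelberg part shows by induction that the feasible coverage vectors are downward closed. It then perturbs a minimax strategy so as to reproduce the attacker's whole best-response set, at a utility level $\epsilon$ above the minimax value.

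We make three simplifications. First, we compare an equilibrium directly with a minimax strategy and find that they agree on every attacked target. This replaces the auxiliary game, the bijection, and the transfer. Second, the same comparison settles the Stackelberg claim once a single coordinate is changed, with no induction and no $\epsilon$. Third, we need no facts about zero-sum games, only that some equilibrium exists. This is a case of Nash's theorem, but we also give a direct one-paragraph proof, so that the argument depends on no outside game-theoretic result.

Section 2 fixes the model. Section 3 proves the theorem and derives the uniqueness results. Section 4 discusses related work and the origins of the ideas used, and Section 5 concludes.

## 2. Definitions and Notation

There is a finite nonempty set $T$ of targets, and the defender has $K$ resources. Resource $i$ has a nonempty family $S_i$ of *schedules*, each a subset of $T$. A pure strategy of the defender picks one schedule per resource and covers their union. The game has the *SSAS* property (Subsets of Schedules Are Schedules) if each $S_i$ is closed under taking subsets.

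A mixed strategy of the defender gives a *coverage vector* $\mathbf c$, where $c_t$ is the probability that $t$ is covered. These vectors form a compact convex set $P\subseteq[0,1]^T$. When $t$ is attacked, the defender and the attacker receive $U_d^c(t)$ and $U_a^c(t)$ if it is covered, and $U_d^u(t)$ and $U_a^u(t)$ if it is not. Their expected utilities are therefore

$$
U_d(\mathbf c,t)=U_d^u(t)+c_t\,\Delta U_d(t),\qquad
U_a(\mathbf c,t)=U_a^u(t)-c_t\,\Delta U_a(t), \tag{1}
$$

where $\Delta U_d(t)=U_d^c(t)-U_d^u(t)$ and $\Delta U_a(t)=U_a^u(t)-U_a^c(t)$. In a *security game* both differences are strictly positive for every $t$.

A mixed strategy of the attacker is a distribution $\mathbf a$ on $T$. We write $U_d(\mathbf c,\mathbf a)=\sum_t a_tU_d(\mathbf c,t)$, and likewise for $U_a$. Each notion below depends on the defender's mixed strategy only through its coverage vector, so we refer to the points of $P$ as her strategies.

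**Definition 1.** Let $E(\mathbf c)=\max_t U_a(\mathbf c,t)$ and $E^*=\min_{\mathbf c\in P}E(\mathbf c)$. A target $t$ is a *best response* to $\mathbf c$ if $U_a(\mathbf c,t)=E(\mathbf c)$. A strategy $\mathbf m$ is *minimax* if $E(\mathbf m)=E^*$.

**Definition 2.** A profile $\langle\mathbf c,\mathbf a\rangle$ is an *NE* if $\mathbf c$ maximizes $U_d(\cdot,\mathbf a)$ on $P$ and every $t$ with $a_t>0$ is a best response to $\mathbf c$.

**Definition 3.** A pair $\langle\mathbf c,t\rangle$ is an *SSE* if it maximizes $U_d(\mathbf c,t)$ among all pairs in which $t$ is a best response to $\mathbf c$.

Definition 3 gives the same defender strategies as the definition by response functions, because there the attacker chooses, among his best responses, one that is best for the defender.

Let $\Omega_M$, $\Omega_{NE}$, and $\Omega_{SSE}$ be the defender's sets of minimax, NE, and SSE strategies. By compactness, $\Omega_M$ and $\Omega_{SSE}$ are nonempty. So is $\Omega_{NE}$, since every finite game has an equilibrium in mixed strategies (Nash, 1951). Section 3.3 proves this last fact directly for security games.

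## 3. Equilibria in Security Games

Let $\mathbf m$ be a minimax strategy, let $\mathbf c$ be any strategy, and let $t$ be a best response to $\mathbf c$. By Definition 1,

$$
U_a(\mathbf m,t)\;\le\;E^*\;\le\;E(\mathbf c)\;=\;U_a(\mathbf c,t),
\qquad\text{and hence}\qquad m_t\ge c_t, \tag{2}
$$

because the attacker's utility at $t$ is strictly decreasing in the coverage of $t$. We apply (2) first to an NE and then to an SSE.

### 3.1 Equivalence of NE and Minimax, and Interchangeability

**Lemma 3.1.** *Let $\langle\mathbf c,\mathbf a\rangle$ be an NE and let $\mathbf m$ be minimax. Then $m_t=c_t$ whenever $a_t>0$. Moreover, $\mathbf c$ is minimax and $\langle\mathbf m,\mathbf a\rangle$ is an NE.*

*Proof.* By (2), $m_t\ge c_t$ for every $t$ with $a_t>0$. None of these inequalities is strict, since otherwise the defender would gain by switching to $\mathbf m$. Thus $\mathbf m$ earns the same as $\mathbf c$ against $\mathbf a$, so it too maximizes $U_d(\cdot,\mathbf a)$. Also, for each such $t$ the two ends of the chain in (2) coincide. Hence $E(\mathbf c)=E^*$, and $U_a(\mathbf m,t)=E^*$, which says that $t$ is a best response to $\mathbf m$. $\square$

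**Theorem 3.2.** *In every security game, $\Omega_{NE}=\Omega_M$, and the attacker receives $E^*$ in every NE. If $\langle\mathbf c,\mathbf a\rangle$ and $\langle\mathbf c',\mathbf a'\rangle$ are NE profiles, then so are $\langle\mathbf c',\mathbf a\rangle$ and $\langle\mathbf c,\mathbf a'\rangle$.*

*Proof.* Both $\Omega_M$ and $\Omega_{NE}$ are nonempty, so Lemma 3.1 shows that each contains the other. In an NE $\langle\mathbf c,\mathbf a\rangle$ the attacker receives $E(\mathbf c)=E^*$. For the last claim, apply the lemma to each profile with the other profile's defender strategy as $\mathbf m$. $\square$

### 3.2 SSE Strategies Are Minimax Strategies

When the attacker observes the defender, a switch to $\mathbf m$ may drive him to another target. She can prevent this by giving up some coverage on the target that she wants him to attack.

**Theorem 3.3.** *In every security game with the SSAS property, $\Omega_{SSE}\subseteq\Omega_M=\Omega_{NE}$.*

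*Proof.* Let $\langle\mathbf c,t\rangle$ be an SSE and let $\mathbf m$ be minimax. By SSAS, the defender can play $\mathbf m$ and, with any probability she likes, omit $t$ from all chosen schedules. This lowers $m_t$ to any desired value in $[0,m_t]$ and changes no other coordinate. By (2), some value in $[c_t,m_t]$ makes the attacker's utility at $t$ exactly $E^*$. Call the resulting strategy $\mathbf m'$. Every other target still gives him at most $E^*$, so $t$ is a best response to $\mathbf m'$. Optimality of $\langle\mathbf c,t\rangle$ now rules out $m'_t>c_t$. Thus $m'_t=c_t$, and

$$E(\mathbf c)=U_a(\mathbf c,t)=U_a(\mathbf m',t)=E^*. \qquad\square$$

Theorems 3.2 and 3.3 together are the Main Theorem.

The game in Table 1 illustrates the last proof. There are two resources, each of which can cover either target or stay idle. Here $E^*=1$, and $\mathbf m=(1,1)$ is minimax. The strategy $\mathbf c=(1/2,1)$ is not minimax; it draws an attack on $t_1$ and earns $1/2$. Committing to $\mathbf m$ itself would move the attack to $t_2$ and earn $-1$. The strategy $\mathbf m'=(3/4,1)$ keeps the attack on $t_1$ and earns $3/4$.

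| | $t_1$ covered | $t_1$ uncovered | $t_2$ covered | $t_2$ uncovered |
|---|---|---|---|---|
| **Def** | 1 | 0 | −1 | −2 |
| **Att** | 0 | 4 | 1 | 2 |

Table 1: A game in which a minimax strategy must be lowered at one target to make a good commitment.

### 3.3 Existence Without a Fixed-Point Theorem

We used Nash's theorem only to know that $\Omega_{NE}$ is nonempty. The following argument, which uses nothing from Sections 3.1 and 3.2, removes that citation.

**Lemma 3.4.** *Every security game has an NE.*

*Proof.* For $k=1,2,\dots$, let $\mathbf c^k$ minimize

$$\Phi_k(\mathbf c)=\sum_t\frac{\Delta U_d(t)}{\Delta U_a(t)}\,e^{kU_a(\mathbf c,t)}$$

on $P$. Put $a^k_t=e^{kU_a(\mathbf c^k,t)}/Z_k$, where $Z_k>0$ makes $\mathbf a^k$ a distribution. By (1), $\partial\Phi_k/\partial c_t=-kZ_k\,a^k_t\,\Delta U_d(t)$ at $\mathbf c^k$. Since $P$ is convex, every $\mathbf x\in P$ satisfies

$$0\le\nabla\Phi_k(\mathbf c^k)\cdot(\mathbf x-\mathbf c^k)=kZ_k\bigl(U_d(\mathbf c^k,\mathbf a^k)-U_d(\mathbf x,\mathbf a^k)\bigr).$$

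So $\mathbf c^k$ maximizes $U_d(\cdot,\mathbf a^k)$. Pass to a subsequence along which $\langle\mathbf c^k,\mathbf a^k\rangle\to\langle\mathbf c,\mathbf a\rangle$. By continuity, $\mathbf c$ maximizes $U_d(\cdot,\mathbf a)$. If $U_a(\mathbf c,t)<E(\mathbf c)$, then $a^k_t\le e^{-k(E(\mathbf c^k)-U_a(\mathbf c^k,t))}\to0$, so $a_t=0$. Hence $\langle\mathbf c,\mathbf a\rangle$ is an NE. $\square$

### 3.4 Uniqueness in Restricted Games

Lemma 3.1 also shortens the proofs of the two uniqueness results of Korzhyk et al. (2011, Theorems 3.10 and 3.11). Suppose that each resource can cover any one target or stay idle. Then SSAS holds, and

$$P=\Bigl\{\mathbf c\in[0,1]^T:\ \sum_t c_t\le K\Bigr\}.$$

Indeed, a non-integral vertex of this polytope would have exactly one fractional coordinate and coordinate sum $K$, which is impossible. As in the original statements, uniqueness for the defender refers to her coverage vector.

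**Theorem 3.5.** *In such a game, if $U_a^c(t)\ne E^*$ for all $t$, then $\Omega_M=\Omega_{NE}=\Omega_{SSE}$ consists of one strategy. If in addition $U_a^u(t)\ne E^*$ for all $t$, then the attacker has exactly one NE strategy.*

*Proof.* Let $\langle\mathbf c,\mathbf a\rangle$ be any NE and let $A=\{t:a_t>0\}$. For $t\in A$ we have $U_a(\mathbf c,t)=E^*\ne U_a^c(t)$, so $c_t<1$. It follows that $\sum_{t\in A}c_t=K$, since otherwise the defender would gain by dropping all coverage outside $A$ and adding a little inside $A$. By Lemma 3.1, every minimax strategy agrees with $\mathbf c$ on $A$. Like $\mathbf c$, it then has no coverage left for other targets, so it equals $\mathbf c$. Since $\Omega_{SSE}$ is nonempty, Theorem 3.3 gives the first claim.

Under the additional hypothesis, $c_t>0$ on $A$ as well. Thus $A$ is the support of the unique minimax strategy, and does not depend on $\mathbf a$. As $0<c_t<1$ on $A$, the defender can shift coverage in either direction between any two targets of $A$. No such shift is profitable, so $a_t\Delta U_d(t)$ is constant on $A$. Together with $\sum_{t\in A}a_t=1$, this determines $\mathbf a$. $\square$

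## 4. Additional Related Work

The theorems proved here are due to Korzhyk et al. (2011), extending the conference paper of Yin, Korzhyk, Kiekintveld, Conitzer, and Tambe (2010). Two ideas also come from that work. One is to improve on a non-minimax commitment by removing coverage from a minimax strategy. The other is the weight $\Delta U_d(t)/\Delta U_a(t)$, which defines their bijection and appears here only in Lemma 3.4.

Among later results, the closest to Theorem 3.3 is by Haghtalab, Lykouris, Nietert, and Wei (2022, Proposition 3.5). They allow continuous, strictly monotone utilities on a downward closed strategy set, and study *conservative* strategies, which cover only best responses. Using a lemma that orders these strategies by the attacker's payoff, they show that the unique conservative optimal commitment is also the unique conservative minimax strategy. Their proof, like ours, includes a step that lowers a target's coverage until it becomes a best response. We take this step just once, and treat every SSE strategy directly, without conservative strategies or the ordering lemma. Their proposition does not address Nash equilibria. Guo et al. (2019) also use SSAS to remove coverage from the single attacked target, in order to show that the attacker's tie-breaking can be induced. Earlier, Powell (2009) showed that the defender minimaxes the attacker in a sequential, nonzero-sum game of dividing a budget among sites.

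On the Nash side, later work on computation (e.g., Wang & Shroff, 2017) appeals to the zero-sum transformation. Korzhyk, Conitzer, and Parr (2011) prove interchangeability in a different model, with several attacker resources and no scheduling constraints. We do not know of an earlier proof of Theorem 3.2 by the direct comparison in Lemma 3.1. Unlike the transformation, that comparison uses only the strict monotonicity of the utilities in (1), and not their linearity.

The technique of Lemma 3.4 is standard. Obtaining Nash equilibria as limits of logit responses is familiar from McKelvey and Palfrey (1995). Sums of exponentials are used in a similar way to prove Gordan's theorem of the alternative (Borwein & Lewis, 2006, Section 2.2).

## 5. Summary

A minimax strategy covers each best response to $\mathbf c$ at least as much as $\mathbf c$ does. In an NE it cannot cover an attacked target more, because the defender would switch to it. This gives the equivalence of NE and minimax strategies, interchangeability, and, in restricted games, uniqueness. Under SSAS, a defender who commits can make the same switch while lowering one coordinate to keep the attacker at his target. This shows that every SSE strategy is minimax, and therefore an NE strategy.
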